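\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\spec}{\mathrm{sp}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Operator Satisfiability Gaps \\ via a Self-Similar Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Atserias, Kolaitis, and Severini determined the Boolean constraint languages for which satisfiability by Boolean values, by matrices, and by operators on an arbitrary Hilbert space are different notions. Their proof draws on the spectral theorem, on Post's lattice, and, above all, on Slofstra's theorem that some system of parity equations has operator solutions only in infinite dimension. Later proofs also take Slofstra's theorem as given. We prove the full classification, including that theorem, from elementary linear algebra. The new ingredient is a list of ten equations between involutions, which expresses that an isosceles right triangle is similar to its half. A comparison of two dimensions shows that no matrices satisfy these equations, reflections of the plane give an explicit infinite-dimensional solution, and one magic square per equation turns the list into a system of parity equations.
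\end{abstract}

\section{Introduction and Summary of Results}

Schaefer~\cite{Schaefer} associated a satisfiability problem with every set $A$ of Boolean relations, and proved that the problem is NP-complete unless $A$ is $0$-valid, $1$-valid, bijunctive, Horn, dual Horn, or affine. If truth values are written as $\pm1$ and constraints as polynomial equations, the same instances make sense for self-adjoint operators that square to the identity, where two operators need to commute only when their variables share a constraint~\cite{CM}. This relaxation is proper already for parity equations. The magic square of Mermin~\cite{Mermin} and Peres~\cite{Peres} is a system of such equations that has a solution in matrices and no Boolean solution. Slofstra~\cite{SlofstraEmb} found a system that has a solution in operators and no solution in matrices. For 2CNF-formulas and Horn formulas, on the other hand, Ji~\cite{Ji} proved that matrices do not help.

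Atserias, Kolaitis, and Severini~\cite{AKS} showed that these are the only two behaviours. The first five of Schaefer's classes have no gap between the three notions of satisfiability. Every other language has both gaps, the second after the full binary relation is added. Their proof simulates 2SAT and Horn refutations by operator identities, uses Post's lattice~\cite{Post} to define parity in the remaining languages, transports operator solutions along these definitions with the spectral theorem, and then invokes the examples of Mermin, Peres, and Slofstra. Paddock and Slofstra~\cite{PS} streamlined the transport by working with joint spectral projections. Bulatov and \v{Z}ivn\'y~\cite{BZ} extended the study to all finite domains by means of the theory of bounded width.

In all three treatments the deepest step is the imported one. Slofstra's theorem is itself a special case of the classification, so no proof can go around it. Its first proof~\cite{SlofstraEmb} embeds every finitely presented group into the solution group of a linear system. The shortest earlier proof known to us, also by Slofstra~\cite{SlofstraClosed}, carries a particular group through several successive embeddings and arrives at $184$ equations in $235$ variables.

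In this paper we prove the classification without importing any of these results. The main point is a direct construction of a system of Slofstra's kind. Let $a,b,c$ be the reflections in the sides of an isosceles right triangle, with $c$ the reflection in the hypotenuse. The triangle and its mirror image under $b$ form a similar triangle, whose reflections are $c,bcb,a$. Thus the algebra generated by $a,b,c$ is conjugate to its subalgebra generated by $c,bcb,a$. For matrices this forces the two algebras to be equal. In the plane they differ, because a checkerboard sign commutes with the smaller algebra and anticommutes with $b$. The angles of the triangle make it possible to say all this with ten magic squares, that is, with $60$ three-term equations in $80$ variables. No group presentations, embedding theorems, or non-local games are involved. The rest of the classification takes a few short lemmas: one rounding argument covers the bijunctive, Horn, and dual Horn cases, and an additivity argument takes the place of Post's lattice.

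Several ingredients come from earlier work, although we prove each of them. The reduction in Section~\ref{sec:pp} is that of~\cite{AKS}, and we analyze it with the joint spectrum as in~\cite{PS}. Threshold rounding of fractional solutions is standard, and the device of avoiding the value $1/2$ appears in~\cite{BG}; Ciardo~\cite{Ciardo} used a semidefinite relaxation to exclude finite-dimensional gaps. Lemma~\ref{lem:affine} is a consequence of Post's work, other direct treatments of this part of his lattice are in~\cite{Chen,Bodirsky}, and Lemma~\ref{lem:parity} uses the construction of~\cite{Geiger,BKKR}. The closest earlier work is~\cite{SlofstraClosed}. Apart from a sign and a homogenizing variable, the six equations of Lemma~\ref{lem:square} are Slofstra's conjugacy gadget from that paper, and the idea of detecting a collapse by conjugating an element to its negative is also his. The principle that a subgroup cannot be separated, in finite images, from a conjugate contained in it is old (see~\cite{BN}), and approximate versions of it underlie the recent work~\cite{Thom,GYZ}. What we believe to be new is the triangle system. Its equations and its explicit solution fit the gadget as they stand, which is why the group-theoretic embeddings disappear. We do not recover the further results of~\cite{SlofstraEmb,SlofstraClosed} on undecidability and approximate solutions, which the classification does not need.

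\section{Definitions and Technical Background}

\subsection{Relations and Instances}

The Boolean domain is $\{\pm1\}$, where $+1$ is false and $-1$ is true. Every function $h:\{\pm1\}^r\to\mathbb{R}$ agrees with a unique real multilinear polynomial $P_h$. For a relation $R\subseteq\{\pm1\}^r$, let $P_R$ be the multilinear polynomial that equals $-1$ on $R$ and $+1$ elsewhere. We write $\T=\{\pm1\}^2$.

A \emph{Boolean constraint language} is a set $A$, finite or infinite, of such relations. It is \emph{$0$-valid} (\emph{$1$-valid}) if each of its non-empty relations contains the all-false (all-true) tuple. It is \emph{bijunctive}, \emph{Horn}, or \emph{dual Horn} if each of its relations is defined by a conjunction of clauses having, respectively, at most two literals, at most one positive literal, or at most one negative literal. An \emph{instance} over $A$ is a finite list of \emph{constraints} $(Z,R)$, where $R\in A$ and $Z$ is a tuple of variables whose length is the arity of $R$. Instances in which $Z$ may also contain constants are treated in Section~\ref{sec:constants}.

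\subsection{Operator Solutions}

All Hilbert spaces are complex and non-zero. An \emph{involution} is a bounded self-adjoint operator whose square is the identity $I$; equivalently, it is a unitary whose square is $I$. For involutions $g$ and $h$ we have $(gh)^*=hg$, so $gh$ is an involution exactly when $g$ and $h$ commute.

A \emph{solution} of an instance $\cI$ over a Hilbert space $\cH$ is a map $f$ from the variables to involutions on $\cH$ such that, for each constraint $(Z,R)$, the entries of $f(Z)$ commute pairwise and $P_R(f(Z))=-I$. The solutions over $\mathbb{C}$ are the ordinary \emph{Boolean solutions}. We speak of a \emph{finite-dimensional solution} if $\dim\cH<\infty$, and of an \emph{operator solution} if $\cH$ is arbitrary.

\section{The Joint Spectrum}

Commuting involutions are diagonalized by a finite sum, whatever the dimension. For a tuple $F=(F_1,\ldots,F_r)$ of pairwise commuting involutions and for $\alpha\in\{\pm1\}^r$, put
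\[
\Pi_\alpha=\prod_{i=1}^r\frac{I+\alpha_iF_i}{2},
\qquad
\spec(F)=\{\alpha:\Pi_\alpha\neq0\}.
\]

\begin{lemma}\label{lem:spectrum}
The set $\spec(F)$ is non-empty. For every real polynomial $Q$, we have $Q(F)=0$ if and only if $Q$ vanishes on $\spec(F)$, and $Q(F)$ is positive semidefinite if $Q\geq0$ on $\spec(F)$. In particular, $P_R(F)=-I$ if and only if $\spec(F)\subseteq R$.
\end{lemma}

\begin{proof}
The $\Pi_\alpha$ are orthogonal projections with sum $I$, and $F_i\Pi_\alpha=\alpha_i\Pi_\alpha$. Hence $Q(F)\Pi_\alpha=Q(\alpha)\Pi_\alpha$ and $Q(F)=\sum_\alpha Q(\alpha)\Pi_\alpha$. The claims follow from these identities, the last one by taking $Q=P_R+1$.
\end{proof}

\section{Reductions via Primitive Positive Definitions}\label{sec:pp}

A relation $R$ is \emph{pp-definable} from $A$ if, over the Boolean domain, it is defined by a formula
\begin{equation}\label{eq:pp}
\exists y_1\cdots\exists y_n\,\bigl(S_1(z_1)\wedge\cdots\wedge S_m(z_m)\bigr)
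\end{equation}
in the variables $x=(x_1,\ldots,x_r)$, where $S_j\in A$ and the entries of each $z_j$ are among the $x_i$ and $y_i$. Neither constants nor equality atoms are allowed.

Let $\cI$ be an instance whose relations are pp-definable from $A$. We obtain an instance $\cJ$ over $A$ by replacing each constraint $(Z,R)$ with the atoms of~\eqref{eq:pp}, using $Z$ for $x$ and fresh variables for the $y_i$. These fresh variables and the variables of $Z$ form a \emph{block}. Adding a $\T$-constraint on every pair of variables in a common block gives an instance $\hat\cJ$ over $A\cup\{\T\}$. Clearly $\cJ$ and $\hat\cJ$ have the same Boolean solutions.

\begin{lemma}\label{lem:reduction}
For every Hilbert space $\cH$, the instance $\cI$ has a solution over $\cH$ if and only if $\hat\cJ$ does.
\end{lemma}

\begin{proof}
Let $f$ solve $\cI$, fix a constraint $(Z,R)$, and put $F=f(Z)$. Choose functions $h_1,\ldots,h_n:\{\pm1\}^r\to\{\pm1\}$ that supply witnesses for~\eqref{eq:pp} at every tuple of $R$. Assign $P_{h_i}(F)$ to the fresh variable for $y_i$. The operators of the block are real polynomials in $F$, so they are self-adjoint and commute. After the substitution $y_i=P_{h_i}(x)$, the polynomials $y_i^2-1$ and $P_{S_j}(z_j)+1$ vanish on $R\supseteq\spec(F)$, and so they vanish at $F$ by Lemma~\ref{lem:spectrum}. Doing this for every constraint gives a solution of $\hat\cJ$.

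Conversely, a solution of $\hat\cJ$ assigns a commuting tuple $G$ to the variables $(x,y)$ of each block. By Lemma~\ref{lem:spectrum}, each point of $\spec(G)$ satisfies all atoms of~\eqref{eq:pp}. So $P_R(x)+1$ vanishes on $\spec(G)$, and hence at $G$. The restriction to the variables of $\cI$ is therefore a solution.
\end{proof}

\section{The Classification of Satisfiability Gaps}

Following~\cite{AKS}, we say that a language has a \emph{satisfiability gap}
\begin{enumerate}\itemsep=0pt
\item of the \emph{first kind} if some instance over it has a finite-dimensional solution but no Boolean solution;
\item of the \emph{second kind} if some instance over it has an operator solution but no Boolean solution;
\item of the \emph{third kind} if some instance over it has an operator solution but no finite-dimensional solution.
\end{enumerate}
An instance that witnesses the first or the third kind also witnesses the second.

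\begin{theorem}[Atserias, Kolaitis, and Severini]\label{thm:main}
For every Boolean constraint language $A$, the following are equivalent.
\begin{enumerate}\itemsep=0pt
\item $A$ has no gap of the first kind.
\item $A$ has no gap of the second kind.
\item $A\cup\{\T\}$ has no gap of the third kind.
\item $A$ is $0$-valid, $1$-valid, bijunctive, Horn, or dual Horn.
\end{enumerate}
\end{theorem}

Section~\ref{sec:nogaps} deals with the languages in statement~4, and Section~\ref{sec:parity} shows that all other languages define parity equations of length four. Sections~\ref{sec:square} and~\ref{sec:triangle} prepare the gap instances for such equations, and Section~\ref{sec:allgaps} concludes the proof.

\subsection{Languages without Gaps}\label{sec:nogaps}

\begin{lemma}\label{lem:round}
If $A$ satisfies statement~4, then every instance over $A$ with an operator solution has a Boolean solution.
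\end{lemma}

\begin{proof}
Let $f$ be an operator solution. By Lemma~\ref{lem:spectrum}, no empty relation occurs in the instance, so a constant assignment works if $A$ is $0$-valid or $1$-valid.

In the other cases, take a unit vector $\psi$ with $\langle\psi,f(X)\psi\rangle\neq0$ for every variable $X$. To find one, choose an eigenvector $\psi_Y$ of each $f(Y)$, namely a non-zero vector in the range of $I+f(Y)$ or of $I-f(Y)$, and put $\psi=\sum_Y\lambda_Y\psi_Y$. Each $\langle\psi,f(X)\psi\rangle$ is a polynomial in the real parameters $\lambda_Y$, and its coefficient of $\lambda_X^2$ is non-zero. Choose a point at which none of these finitely many polynomials vanishes, and normalize.

Give the literals the weights $\mu(X)=\frac12(1-\langle\psi,f(X)\psi\rangle)$ and $\mu(\neg X)=1-\mu(X)$. They lie in $[0,1]$ and differ from $\frac12$. Write each constraint as a conjunction of clauses of the relevant type, and let $\ell_1\vee\cdots\vee\ell_k$ be one of them. The number of its true literals is a sum of terms $\frac12(1\mp X)$, and it is at least $1$ on the relation of the constraint. Lemma~\ref{lem:spectrum} therefore gives
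\begin{equation}\label{eq:lp}
\mu(\ell_1)+\cdots+\mu(\ell_k)\geq1.
\end{equation}
Now round according to the following table.
\begin{center}
\begin{tabular}{l|c|c|c}
 & $X$ is set to true & weight of a false & weight of a false\\
 & exactly when & positive literal & negative literal\\ \hline
bijunctive & $\mu(X)>1/2$ & $<1/2$ & $<1/2$\\
Horn & $\mu(X)=1$ & $<1$ & $0$\\
dual Horn & $\mu(X)>0$ & $0$ & $<1$
\end{tabular}
\end{center}
In each case a false clause would have total weight less than $1$, contrary to~\eqref{eq:lp}.
\end{proof}

\subsection{Defining Parity}\label{sec:parity}

A \emph{closure operation} of $A$ is a Boolean function that, applied coordinatewise to tuples of any relation in $A$, returns a tuple of that relation. Projections are closure operations, and so are compositions of closure operations. In the next lemma we write false and true as the elements $0$ and $1$ of the two-element field, and $\maj$ denotes ternary majority.

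\begin{lemma}\label{lem:affine}
If $A$ does not satisfy statement~4, then every closure operation of $A$ is a constant plus the sum of an odd number of its arguments.
\end{lemma}

\begin{proof}
We first check that none of $0$, $1$, $\wedge$, $\vee$, $\maj$ is a closure operation. For the constants this is immediate. For the others, note that a relation $R$ is defined by the minimal clauses that hold on it. By minimality, each literal of such a clause is the only true literal of the clause at some tuple of $R$. The majority of the tuples for three different literals falsifies the clause. So does the conjunction of the tuples for two positive literals, and so does the disjunction of the tuples for two negative literals. Hence closure under $\maj$, $\wedge$, or $\vee$ would make $A$ bijunctive, Horn, or dual Horn.

Let $h$ be a closure operation of arity $n$. Then $h(x,\ldots,x)$ is $x$ or $1+x$. In the second case $1+h$ is a closure operation too, so we may assume $h(x,\ldots,x)=x$. For $S\subseteq\{1,\ldots,n\}$, write $h(S)$ for the value of $h$ at the indicator vector of $S$. Putting $x$ in the positions of $S$ and $y$ elsewhere gives a closure operation, which would be $\wedge$ or $\vee$ if $h(S)=h(S^c)$. Thus
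\begin{equation}\label{eq:dual}
h(S^c)=1+h(S).
\end{equation}
Next split the positions into three sets $S_1,S_2,S_3$, possibly empty, and fill them with $x,y,z$ to get a closure operation $g$. By~\eqref{eq:dual} and $g(0,0,0)=0$, it is determined by $(h(S_1),h(S_2),h(S_3))$. If this triple is $(0,0,0)$, then $g=\maj$. If it is $(1,1,0)$, then $g=\maj(x,y,1+z)$, and $g(x,y,g(x,y,z))=\maj(x,y,z)$. Both are impossible, so by symmetry $h(S_1)+h(S_2)+h(S_3)=1$. By~\eqref{eq:dual} this says that
\[
h(S_1\cup S_2)=h(S_1)+h(S_2)
\]
for all disjoint $S_1,S_2$. So $h$ is a sum of some of its arguments, and their number is odd because $h(1,\ldots,1)=1$.
\end{proof}

We return to the $\pm1$ notation. Let $E_\varepsilon=\{\alpha\in\{\pm1\}^4:\alpha_1\alpha_2\alpha_3\alpha_4=\varepsilon\}$, and let $\mathrm{4LIN}=\{E_{+1},E_{-1}\}$.

\begin{lemma}\label{lem:parity}
If $A$ does not satisfy statement~4, then $E_{+1}$ and $E_{-1}$ are pp-definable from $A$.
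\end{lemma}

\begin{proof}
By Lemma~\ref{lem:affine}, each closure operation has the form $\pm\prod_{i\in S}x_i$ with $|S|$ odd. It preserves $E_\varepsilon$, since $(\pm1)^4\varepsilon^{|S|}=\varepsilon$.

Take a variable $y_\gamma$ for each $\gamma\in\{\pm1\}^8$. For each $R\in A$ and each matrix with eight rows, all in $R$, form the atom $R(y_{\gamma_1},\ldots,y_{\gamma_r})$, where the $\gamma_i$ are the columns. These atoms say exactly that $\gamma\mapsto y_\gamma$ is a closure operation. As there are only finitely many assignments, finitely many of the atoms say the same. Now list the eight tuples of $E_\varepsilon$ as the rows of a matrix. Its four columns are distinct. Leave their four variables free and quantify the others existentially. The relation so defined is contained in $E_\varepsilon$ because closure operations preserve $E_\varepsilon$, and it contains $E_\varepsilon$ because the eight projections are closure operations.
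\end{proof}

\subsection{Conjugation via the Magic Square}\label{sec:square}

A \emph{conjugacy system} $\cC$ is a finite list of equations $xyx=\varepsilon z$, where $x,y,z$ are variables and $\varepsilon=\pm1$. A \emph{model} of $\cC$ over $\cH$ is an assignment of involutions on $\cH$ that satisfies the equations; no commutation is required. A model is \emph{good} if $y$ and $z$ commute in each equation $xyx=\varepsilon z$. From now on we use the same letter for a variable and its operator.

Let $\cL(\cC)$ be the instance over $\mathrm{4LIN}$ that has, for each equation $xyx=\varepsilon z$, eight fresh variables $u,v,p,q,k,l,m,e$ and the six constraints
\begin{equation}\label{eq:square}
\begin{aligned}
uxpe&=1, &\qquad xvke&=1,\\
yvqe&=1, & uzle&=\varepsilon,\\
lkme&=1, & pqme&=1.
\end{aligned}
\qquad\qquad
\begin{array}{|c|c|c|}\hline
x&u&p\\ \hline
v&y/z&q\\ \hline
k&l&m\\ \hline
\end{array}
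\end{equation}
These are the rows and columns of a magic square whose central cell reads $y$ in its row and $z$ in its column. The variable $e$ serves only to make the length four.

\begin{lemma}\label{lem:square}
Let $\cC$ be a conjugacy system.
\begin{enumerate}\itemsep=0pt
\item Every solution of $\cL(\cC)$ restricts to a model of $\cC$.
\item If $\cC$ has a good model over $\cH$, then $\cL(\cC)$ has a solution over $\cH\oplus\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a solution, $e$ commutes with all operators in~\eqref{eq:square}, and we have $p=uxe$, $q=yve$, $l=\varepsilon uze$, $k=xve$, and $pq=me=lk$. Hence $uxyv=\varepsilon uzxv$, and so $xyx=\varepsilon z$.

For the second claim, let each operator of the good model act diagonally on $\cH\oplus\cH$. Fix an equation $xyx=\varepsilon z$ and consider the operator $j=(xy)^2=\varepsilon zy$ on $\cH$. It is an involution because $y$ and $z$ commute. Since $xjx=yjy=(yx)^2=j^{-1}=j$, it commutes with $x$ and $y$, and thus with $z$. Therefore the involutions
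\[
u=\begin{pmatrix}0&I\\I&0\end{pmatrix},
\qquad
v=\begin{pmatrix}I&0\\0&j\end{pmatrix}
\]
commute with $x,y,z$, and $(uv)^2=j\oplus j$. Put $e=I$ and define the involutions $p=ux$, $q=yv$, $l=\varepsilon uz$, $k=xv$. From $xy=\varepsilon zx$ we get $pq=lk$; call this unitary $m$. Then $m^2=(xy)^2(uv)^2=(j\oplus j)^2=I$, so $m$ is an involution too. The operators in each constraint are now four involutions of the form $g,h,\delta gh,I$, where $\delta$ is the right-hand side. They commute pairwise and their product is $\delta I$. Different equations have different fresh variables, so these choices together solve $\cL(\cC)$.
\end{proof}

\subsection{A Self-Similar Triangle}\label{sec:triangle}

Let $\cC_\triangle$ be the following conjugacy system in the variables $a,b,c,d,a',b',c',s,t,w$:
\begin{equation}\label{eq:triangle}
\begin{aligned}
 & & bcb&=d, & & \\
sas&=a', &\qquad sbs&=b', &\qquad scs&=c',\\
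tct&=a', & tdt&=b', & tat&=c',\\
waw&=a, & wbw&=-b, & wcw&=c.
\end{aligned}
\end{equation}
The two middle lines say that the triples $(a,b,c)$ and $(c,d,a)$ are conjugate; see Figure~\ref{fig:triangle}. We pass through the third triple $(a',b',c')$ in order to have a model that is good.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=5]
\fill[black!12] (0,0)--(0.5,0)--(0.5,0.5)--cycle;
\draw[thick] (0,0)--(1,0)--(0.5,0.5)--cycle;
\draw[thick] (0.5,0)--(0.5,0.5);
\node[below] at (0.25,0) {$a$};
\node[right] at (0.5,0.2) {$b$};
\node[above left] at (0.25,0.25) {$c$};
\node[above right] at (0.75,0.25) {$d$};
\node[left] at (0,0) {$(0,0)$};
\node[right] at (1,0) {$(1,0)$};
\end{tikzpicture}
\caption{The shaded triangle has legs $a,b$ and hypotenuse $c$. The whole triangle has legs $c,d$ and hypotenuse $a$.}
\label{fig:triangle}
\end{figure}

\begin{lemma}\label{lem:nofd}
The system $\cC_\triangle$ has no finite-dimensional model.
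\end{lemma}

\begin{proof}
In such a model, let $M$ be the algebra generated by $a,b,c$, and let $N$ be the algebra generated by $c,d,a$. Then $N\subseteq M$, since $d=bcb$. Conjugation by $ts$ sends $a,b,c$ to $c,d,a$, so $M$ and $N$ have the same finite dimension. Hence $N=M$, and in particular $b\in N$. But $w$ commutes with $a$, with $c$, and with $d=bcb$, and therefore with all of $N$. This gives $b=wbw=-b$, which is impossible for an involution.
\end{proof}

\begin{lemma}\label{lem:model}
The system $\cC_\triangle$ has a good model.
\end{lemma}

\begin{proof}
Let $\Omega\subseteq\mathbb{R}^2$ be the orbit of $(\sqrt2,\sqrt3)$ under the invertible affine maps with rational coefficients. Both coordinates of each point of $\Omega$ are irrational, so the checkerboard function $\chi(\xi,\eta)=\operatorname{sign}(\cos\pi\xi\,\cos\pi\eta)$ takes only the values $\pm1$ on $\Omega$. The four reflections
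\[
a(\xi,\eta)=(\xi,-\eta),\quad
b(\xi,\eta)=(1-\xi,\eta),\quad
c(\xi,\eta)=(\eta,\xi),\quad
d(\xi,\eta)=(1-\eta,1-\xi)
\]
and the similarity $\varphi(\xi,\eta)=(\xi+\eta,\xi-\eta)$ permute $\Omega$. Substitution gives
\begin{gather}
bcb=d,\qquad cd=dc,\label{eq:one}\\
\varphi a=c\varphi,\qquad \varphi b=d\varphi,\qquad \varphi c=a\varphi,\label{eq:two}\\
\chi\circ a=\chi,\qquad \chi\circ b=-\chi,\qquad \chi\circ c=\chi.\label{eq:three}
\end{gather}
On $\Omega\times\Omega$, let $a,b,c,d$ act on the first point, let $a',b',c'$ act as $a,b,c$ on the second point, and put
\[
s(P,Q)=(Q,P),\qquad t(P,Q)=(\varphi Q,\varphi^{-1}P).
\]
These nine permutations have order two, so they define involutions on $\cH=\ell^2(\Omega\times\Omega)$ by permuting the standard basis. Let $w$ multiply the basis vector of $(P,Q)$ by $\chi(P)$.

We go through the four lines of~\eqref{eq:triangle}. The first holds by~\eqref{eq:one}, and the second is clear. If $g$ acts on the first point, then $tgt(P,Q)=(P,\varphi^{-1}g\varphi Q)$, so the third follows from~\eqref{eq:two}. The fourth follows from~\eqref{eq:three}. The model is good: in the first line $c$ and $d$ commute, in the middle lines the two operators in question act on different points of the pair, and in the last line they are equal.
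\end{proof}

\subsection{Completing the Proof}\label{sec:allgaps}

\begin{lemma}\label{lem:lin}
The language $\mathrm{4LIN}$ has gaps of the first and of the third kind.
\end{lemma}

\begin{proof}
The system $\cC_0$ consisting of the single equation $xyx=-y$ has no model over $\mathbb{C}$. Over $\mathbb{C}^2$ it has the good model
$x=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
$y=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.
By Lemma~\ref{lem:square}, $\cL(\cC_0)$ witnesses a gap of the first kind. By Lemmas~\ref{lem:square}, \ref{lem:nofd}, and~\ref{lem:model}, $\cL(\cC_\triangle)$ witnesses a gap of the third kind.
\end{proof}

The solutions we constructed have $e=I$, so both gaps remain when the variables $e$ are erased. The first instance then becomes the Mermin-Peres square, and the second becomes the system of $60$ equations in $80$ variables mentioned in the introduction.

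\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $A$ satisfies statement~4. Then so does $A\cup\{\T\}$, because $\T$ contains both constant tuples and is defined by the empty conjunction. By Lemma~\ref{lem:round}, neither language has a gap of any kind. Thus statements 1, 2, and~3 hold.

Suppose that $A$ does not satisfy statement~4. By Lemma~\ref{lem:parity}, the construction of Section~\ref{sec:pp} applies to every instance $\cI$ over $\mathrm{4LIN}$, and by Lemma~\ref{lem:reduction}, $\hat\cJ$ witnesses the same gaps as $\cI$. Taking $\cI=\cL(\cC_\triangle)$ refutes statement~3. Now take $\cI=\cL(\cC_0)$. A finite-dimensional solution of $\hat\cJ$ also solves $\cJ$, and $\cJ$ has no Boolean solution because $\hat\cJ$ has none. Since $\cJ$ is an instance over $A$, statements 1 and~2 fail as well.
\end{proof}

\subsection{Instances with Constants}\label{sec:constants}

The definitions in the arXiv version of~\cite{AKS} let constraints contain the constants $\pm1$, interpreted as $\pm I$, whereas the $0$-valid and $1$-valid cases presuppose that no constants occur. Indeed, $\{E_{+1}\}$ is both $0$-valid and $1$-valid, yet with a constant in the fourth position it expresses every equation of the magic square. Theorem~\ref{thm:main} also gives the classification under this other convention.

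\begin{corollary}
If instances may contain constants, then each of the statements 1, 2, and~3 of Theorem~\ref{thm:main} holds if and only if $A$ is bijunctive, Horn, or dual Horn.
\end{corollary}

\begin{proof}
Let $A^+=A\cup\{\{+1\},\{-1\}\}$. A constant can be replaced by a fresh variable constrained to the corresponding singleton. Conversely, a variable constrained to a singleton can be replaced by that constant; if it is constrained to both singletons, the instance has no solution and witnesses no gap. These replacements preserve solvability over each Hilbert space, since $\pm I$ commute with every operator. So $A$ and $A\cup\{\T\}$ with constants have the same gaps as $A^+$ and $A^+\cup\{\T\}$ without them. The language $A^+$ is neither $0$-valid nor $1$-valid, and it is bijunctive, Horn, or dual Horn exactly when $A$ is. Apply Theorem~\ref{thm:main} to $A^+$.
\end{proof}

\begin{thebibliography}{99}\itemsep=0pt

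\bibitem{AKS}
A.~Atserias, Ph.~G. Kolaitis, and S.~Severini.
Generalized satisfiability problems via operator assignments.
\emph{J. Comput. Syst. Sci.}, 105:171--198, 2019. arXiv:1704.01736.

\bibitem{BN}
A.~Blass and P.~M. Neumann.
An application of universal algebra in group theory.
\emph{Michigan Math. J.}, 21:167--169, 1974.

\bibitem{Bodirsky}
M.~Bodirsky.
Graph homomorphisms and universal algebra. arXiv:2602.14243, 2026.

\bibitem{BKKR}
V.~G. Bodnarchuk, L.~A. Kaluzhnin, V.~N. Kotov, and B.~A. Romov.
Galois theory for Post algebras I, II.
\emph{Cybernetics}, 5, 1969.

\bibitem{BG}
J.~Brakensiek and V.~Guruswami.
An algorithmic blend of LPs and ring equations for promise CSPs.
In \emph{Proc. SODA}, 2019.

\bibitem{BZ}
A.~A. Bulatov and S.~\v{Z}ivn\'y.
Satisfiability of commutative vs.\ non-commutative CSPs.
In \emph{Proc. ICALP}, 2025. arXiv:2404.11709.

\bibitem{Chen}
H.~Chen.
A rendezvous of logic, complexity, and algebra. arXiv:cs/0611018, 2006.

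\bibitem{Ciardo}
L.~Ciardo.
Quantum advantage and CSP complexity.
In \emph{Proc. LICS}, 2024. arXiv:2404.13186.

\bibitem{CM}
R.~Cleve and R.~Mittal.
Characterization of binary constraint system games.
In \emph{Proc. ICALP}, 2014. arXiv:1209.2729.

\bibitem{GYZ}
M.~Gao, T.~Yu, and L.~Zhi.
An explicit counterexample to Tsirelson's problem via a linear system game. arXiv:2610.10248, 2026.

\bibitem{Geiger}
D.~Geiger.
Closed systems of functions and predicates.
\emph{Pacific J. Math.}, 27:95--100, 1968.

\bibitem{Ji}
Z.~Ji.
Binary constraint system games and locally commutative reductions. arXiv:1310.3794, 2013.

\bibitem{Mermin}
N.~D. Mermin.
Simple unified form for the major no-hidden-variables theorems.
\emph{Phys. Rev. Lett.}, 65:3373--3376, 1990.

\bibitem{PS}
C.~Paddock and W.~Slofstra.
Satisfiability problems and algebras of boolean constraint system games. arXiv:2310.07901, 2023.

\bibitem{Peres}
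A.~Peres.
Incompatible results of quantum measurements.
\emph{Phys. Lett. A}, 151:107--108, 1990.

\bibitem{Post}
E.~L. Post.
\emph{The Two-Valued Iterative Systems of Mathematical Logic}.
Princeton University Press, 1941.

\bibitem{Schaefer}
T.~J. Schaefer.
The complexity of satisfiability problems.
In \emph{Proc. STOC}, pages 216--226, 1978.

\bibitem{SlofstraClosed}
W.~Slofstra.
The set of quantum correlations is not closed.
\emph{Forum Math. Pi}, 7:e1, 2019. arXiv:1703.08618.

\bibitem{SlofstraEmb}
W.~Slofstra.
Tsirelson's problem and an embedding theorem for groups arising from non-local games.
\emph{J. Amer. Math. Soc.}, 33:1--56, 2020. arXiv:1606.03140.

\bibitem{Thom}
A.~Thom.
A conditional construction of a nonhyperlinear group and the centralizer problem. arXiv:2609.27795, 2026.

\end{thebibliography}

\end{document}
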